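\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ep}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TDD}{T^{\mathrm{DD}}}

\title{A Short Proof of the DD Rate for Group Testing \\ With Near-Constant Tests-per-Item}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding $K$ defectives among $N$ items by nonadaptive group testing, when each item joins $L$ tests sampled at random with replacement. Johnson, Aldridge and Scarlett proved that for $K=\Theta(N^\theta)$ the Definite Defectives (DD) algorithm achieves rate $\ln 2\,\min\{1,(1-\theta)/\theta\}$ with this design. We give a short, self-contained proof of their theorem. We count how many of the $KL$ random choices made by the defectives are shared with another such choice, or with a nondefective item that the negative tests fail to clear. By symmetry, these choices form a uniformly random set of their size, so it is enough to show that they make up little more than half of the total. This takes only Markov's and Chebyshev's inequalities. The resulting bound on the number of tests holds for every scaling of $K$ with $N$.
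\end{abstract}

\section{Introduction and definitions}

Group testing, which goes back to Dorfman \cite{dorfman}, is the problem of locating a few `defective' items in a large population by testing pools of items. Each test reports only whether its pool contains a defective. We study the noiseless nonadaptive problem, in which the reports are always correct and all the pools are chosen before any report is seen. The survey \cite{survey} describes the theory and its applications.

We use the following notation. There are $N$ items and $T$ tests. The defective set $\K$ is a uniformly random set of $K$ items, independent of the pools. A test is \emph{positive} if it contains a member of $\K$, and \emph{negative} otherwise. A decoding algorithm sees the pools and the outcomes, and \emph{succeeds} if its output is exactly $\K$. We are concerned with one design and one algorithm.

\begin{definition}[\cite{JAS}] \label{def:design}
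In the \emph{near-constant column weight design}, every item makes $L$ \emph{draws}. Each draw selects one of the $T$ tests uniformly at random, independently of all other draws. An item belongs to the tests that it selects at least once. The design has \emph{parameter} $\nu>0$ if $L$ equals $\nu T/K$, rounded to an integer in either direction.
\end{definition}

\begin{definition}[\cite{ABJ}] \label{def:dd}
The \emph{DD algorithm} has two steps.
\begin{enumerate}
\item Call an item a \emph{possible defective} if it belongs to no negative test.
\item Output the items that are the only possible defective in some positive test.
\end{enumerate}
\end{definition}

The main theorem of Johnson, Aldridge and Scarlett \cite{JAS} gives a number of tests that suffices for DD to succeed with this design. It is about $23\%$ smaller than the corresponding number for Bernoulli designs in \cite{ABJ}. The purpose of this paper is to give a much shorter proof, which rests on three observations:
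\begin{itemize}
\item When $\nu=\ln 2$, about half of the tests are positive, and about half of the $KL$ draws made by the defectives select a test that no other such draw selects. (Lemma \ref{lem:half})
\item Each nondefective item that survives the first step of DD spoils at most $L$ further draws. (Inequality \eqref{eq:count})
\item Given their number, the draws lost in these two ways form a uniformly random subset of all $KL$ draws. (Lemma \ref{lem:sym})
\end{itemize}

The paper is organised as follows. Section \ref{sec:results} recalls the rate, states the theorem and discusses earlier work. Section \ref{sec:dd} introduces the quantities that we use to control DD. Section \ref{sec:proof} contains the proof.

\section{Further definitions and main result} \label{sec:results}

\subsection{The rate of group testing}

Specifying $\K$ takes $\log_2\binom NK$ bits, and it is usual to compare the number of tests with this figure.

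\begin{definition}[\cite{ABJ,JAS}]
The \emph{rate} of a procedure with $T$ tests is $\log_2\binom NK/T$. A number $R$ is an \emph{achievable rate} for a given design and algorithm if $T=T(N)$ can be chosen so that, as $N\to\infty$, the rate tends to $R$ and the success probability tends to $1$.
\end{definition}

If $K=\Theta(N^\theta)$ with $\theta\in(0,1)$, the bounds $(N/K)^K\le\binom NK\le(\ee N/K)^K$ give
\begin{equation} \label{eq:binom}
\log_2\binom NK\sim(1-\theta)K\log_2N .
\end{equation}

\subsection{Main result}

\begin{theorem} \label{thm:main}
Let $K=K(N)$ satisfy $1\le K<N$, and put
\[
\TDD=\frac1{\ln2}\max\Big\{K\log_2\frac NK,\ K\log_2K\Big\}.
\]
Fix $\epsilon>0$, and use the near-constant column weight design with $\nu=\ln2$ and any number of tests $T\ge(1+\epsilon)\TDD$. Then the success probability of DD tends to $1$ as $N\to\infty$.

In particular, if $K=\Theta(N^\theta)$ with $\theta\in(0,1)$, then DD achieves the rate
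\[
R=\ln2\,\min\Big\{1,\frac{1-\theta}{\theta}\Big\}.
\]
\end{theorem}

For $K=\Theta(N^\theta)$ this is \cite[Theorem 3]{JAS}. We allow general $K$ because the proof makes no use of the scaling. The paper \cite{JAS} also contains converse results, which we do not revisit.

\subsection{Related work}

The proof in \cite{JAS} singles out one defective and shows that DD misses it with probability $o(1/K)$. It expresses the distribution of the number of tests in which that item is the only defective through Stirling numbers. The chance that other possible defectives cover all these tests is an inclusion--exclusion sum. This sum is then bounded using its monotonicity properties, the log-concavity of Stirling numbers and a correlation inequality, while exceptional events are handled by the inequalities of McDiarmid and Bernstein. The argument takes eight lemmas and two appendices. Bay, Price and Scarlett \cite{BPS} adapted it to the case $K=N^{1-o(1)}$.

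From \cite{ABJ,JAS} we keep the opening move, which is to control the number of nondefective possible defectives through the number of positive tests. Everything after that is replaced by a deterministic count and one appeal to symmetry. Our exceptional events concern the whole design and do not enter the union bound over defectives. They therefore need only have probability $o(1)$, which is why first and second moments are enough.

Two later works are closest to our method. Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL} studied the same design using the pairing model, which also rests on the exchangeability of the draws. The idea of treating the tests in which a given defective is the only defective as a hypergeometric sample appears in their work (see also \cite{CGHL2}). They proved that the constant in Theorem \ref{thm:main} is the best possible for DD when $K\sim N^\theta$, and quoted its achievability from earlier work. Tan, Tan and Scarlett \cite{TTS} obtained the same constant for a different, doubly-regular design, made of independent blocks in which each item is tested once. They condition on global counts, namely the number of nondefective possible defectives and the number of masked defectives in each block. As in \eqref{eq:count} below, the two sources of error enter their bound additively.

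What we add is the observation that, for the design of Definition \ref{def:design}, the symmetry between the defectives' draws survives the first step of DD. Both sources of error can then be handled in a single count, with no block structure and no conditioning on test sizes.

Finally, Gebhard, Johnson, Loick and Rolvien \cite{GJLR} used large deviation estimates to analyse a noisy version of DD when the tests are sampled without replacement. Their results include the noiseless case for that design.

\section{The DD algorithm: further details} \label{sec:dd}

The items choose their tests independently and in the same way, so we may assume that $\K=\{1,\dots,K\}$. Put $n=KL$, and number the draws made by the defectives $1,\dots,n$, so that item $i$ makes those in
\[
I_i=\{(i-1)L+1,\dots,iL\}.
\]
Let $t_a$ be the test selected by draw $a$. The set of positive tests is $\{t_1,\dots,t_n\}$, and we write $W$ for its size.

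Every defective is a possible defective. We call the remaining possible defectives \emph{intruders}, and write $G$ for their number. Thus an intruder is a nondefective item all of whose $L$ draws select positive tests.

\begin{definition} \label{def:blocked}
A draw $a\in\{1,\dots,n\}$ is \emph{solitary} if $t_{a'}\ne t_a$ for every other $a'\in\{1,\dots,n\}$. It is \emph{blocked} if it is not solitary, or if the test $t_a$ contains an intruder. We write $S$ for the number of solitary draws, $\BB$ for the set of blocked draws, and $B=|\BB|$.
\end{definition}

If one defective selects the same test twice, both draws count as blocked, although DD might still be able to use that test. This is deliberate: it makes the definition independent of which defective made which draw.

We record two deterministic facts. First, DD never outputs a nondefective item, because every positive test contains a defective, which is a possible defective. If some $a\in I_i$ is not blocked, then $i$ is the only possible defective in the positive test $t_a$, so DD outputs $i$. Hence
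\begin{equation} \label{eq:fail}
\text{DD can fail only if } I_i\subseteq\BB \text{ for some } i\in\K .
\end{equation}

Second, at most $GL$ tests contain an intruder, and different solitary draws select different tests. So at most $GL$ solitary draws are blocked, and $B\le n-S+GL$. Dividing by $n=KL$ gives
\begin{equation} \label{eq:count}
\frac Bn\le 1-\frac Sn+\frac GK .
\end{equation}

\section{Proof of the main result} \label{sec:proof}

\subsection{Concentration of $W$ and $S$}

We begin with a classical fact about balls in bins (see, for example, \cite{KSC}), and include its proof.

\begin{lemma} \label{lem:half}
If $T\to\infty$ and $n/T\to\ln2$, then $W/T\to1/2$ and $S/n\to1/2$ in probability.
\end{lemma}

\begin{IEEEproof}
The probabilities that one given test is negative, and that two given tests are both negative, are
\[
\Big(1-\frac1T\Big)^{n}\to\frac12
\qquad\text{and}\qquad
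\Big(1-\frac2T\Big)^{n}\to\frac14 .
\]
The probabilities that one given draw is solitary, and that two given draws are both solitary, are
\[
\Big(1-\frac1T\Big)^{n-1}\to\frac12
\qquad\text{and}\qquad
\Big(1-\frac1T\Big)\Big(1-\frac2T\Big)^{n-2}\to\frac14 .
\]
Now $1-W/T$ and $S/n$ are the averages of the indicators of these events, over $T\to\infty$ tests and $n\to\infty$ draws respectively. So each has mean tending to $1/2$ and second moment tending to $1/4$. Both variances therefore tend to $0$, and Chebyshev's inequality gives the result.
\end{IEEEproof}

\subsection{Conditional distribution of $\BB$}

The next lemma is the key step. It holds for all values of $N$, $K$, $T$ and $L$.

\begin{lemma} \label{lem:sym}
Conditional on $B=b$, the set $\BB$ is uniformly distributed over the subsets of $\{1,\dots,n\}$ of size $b$. Consequently,
\[
\pr(\text{DD fails}\mid B=b)\le K\Big(\frac bn\Big)^L .
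\]
\end{lemma}

\begin{IEEEproof}
Fix a permutation $\pi$ of $\{1,\dots,n\}$. Replace $(t_1,\dots,t_n)$ by $(t_{\pi(1)},\dots,t_{\pi(n)})$, and leave the draws of the nondefective items alone. Since all draws are independent and uniform, the new design has the same distribution as the old one.

Each test is selected by the same number of defectives' draws as before. So the positive tests are unchanged, and hence so are the intruders and the tests that contain them. It follows that draw $a$ is blocked in the new design exactly when draw $\pi(a)$ is blocked in the old one. Thus $\pi^{-1}(\BB)$ has the same distribution as $\BB$. As $\pi$ was arbitrary, $\pr(\BB=A)$ depends only on $|A|$, which is the first claim.

For $b\ge L$ and each $i\in\K$, we deduce that
\[
\pr(I_i\subseteq\BB\mid B=b)=\prod_{j=0}^{L-1}\frac{b-j}{n-j}\le\Big(\frac bn\Big)^L ,
\]
while for $b<L$ this probability is zero. The second claim follows from \eqref{eq:fail} and a union bound over $i$.
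\end{IEEEproof}

\subsection{Proof of the DD achievable rate}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $M=\max\{K,N/K\}$, so that $M\ge\sqrt N\to\infty$. The hypothesis on $T$ gives
\[
L\ge(1+\epsilon)\log_2M-1 .
\]
In particular $L\to\infty$ and $T\to\infty$. Rounding is therefore negligible, so $n/T\to\ln2$ and Lemma \ref{lem:half} applies.

Fix $\delta>0$ small enough that $q=\frac12+2\delta$ satisfies $2q^{1+\epsilon}<1$. Then $q<1$, and
\begin{equation} \label{eq:small}
Mq^L\le q^{-1}\big(2q^{1+\epsilon}\big)^{\log_2M}\to0 .
\end{equation}

Given $t_1,\dots,t_n$, each nondefective item is an intruder with probability $(W/T)^L$. So when $W\le qT$, the conditional mean of $G$ is at most $Nq^L$. Markov's inequality, Lemma \ref{lem:half} and \eqref{eq:small} give
\[
\pr(G>\delta K)\le\pr(W>qT)+\frac{Nq^L}{\delta K}\to0 .
\]
By \eqref{eq:count} and Lemma \ref{lem:half}, it follows that
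\[
\pr(B>qn)\le\pr\Big(\frac Sn<\frac12-\delta\Big)+\pr(G>\delta K)\to0 .
\]
Finally, by Lemma \ref{lem:sym} and \eqref{eq:small},
\[
\pr(\text{DD fails})\le\pr(B>qn)+Kq^L\to0 ,
\]
which proves the first assertion.

If $K=\Theta(N^\theta)$, then $\TDD\sim\max\{\theta,1-\theta\}\,K\log_2N/\ln2$. By \eqref{eq:binom}, the choice $T=\lceil(1+\epsilon)\TDD\rceil$ has rate tending to $R/(1+\epsilon)$. The success probability tends to $1$ for every fixed $\epsilon>0$, so it also does so when $\epsilon=\epsilon(N)$ decreases to $0$ sufficiently slowly. This gives the rate $R$.
\end{IEEEproof}

\section{Conclusions and open questions}

We have reproved the DD rate of \cite{JAS} using a second-moment estimate, a first-moment estimate and a symmetry. The proof shows where the two terms in $\TDD$ come from:
\begin{itemize}
\item Taking $L\ge(1+\epsilon)\log_2(N/K)$ makes the intruders far fewer than the defectives, so that only about half of the defectives' draws are blocked.
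\item Taking $L\ge(1+\epsilon)\log_2K$ ensures that a random half of these draws is unlikely to contain all $L$ draws of any one defective.
\end{itemize}

We close with two questions about the method.
\begin{enumerate}
\item Lemma \ref{lem:sym} is not asymptotic, but \eqref{eq:count} is wasteful, as it allows every draw of every intruder to block a new draw. Does a finer estimate of $B$ give error bounds that are close to the simulated performance of DD at practical problem sizes?
\item If each outcome is flipped independently, the outcomes still depend on the defectives' draws only through the set $\{t_1,\dots,t_n\}$. Can the same symmetry give a comparably short proof of noisy DD bounds like those in \cite{GJLR}?
\end{enumerate}

\end{document}
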